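# The temperature of the relativistic Maxwell–Boltzmann and Maxwell–Jüttner distributions: exact inversion and optimal rational formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature of a relativistic gas is usually recovered from the average Lorentz factor by a fit or by a numerical root search. We give exact formulae, each a single integral valid at all temperatures, for the relativistic Maxwell–Boltzmann temperature as a function of the average value, and for the Maxwell–Jüttner (MJ) temperature as a function of the average value or of the variance. In suitable variables the two MJ inverses are Stieltjes functions, so their Padé approximants converge and give two-sided bounds. We also determine how accurate a rational formula can be: the best one of degree $n$ in the average value has a relative error, over all MJ temperatures, of exact order $n^2e^{-4\pi\sqrt n}$. The results are applied to the Synge equation of state and to particle samples.

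## 1 Introduction

Two relativistic versions of the Maxwell–Boltzmann (MB) law are considered here: the Maxwell–Jüttner (MJ) distribution [1, 2] and the relativistic MB distribution studied by Zaninetti [3]. Their moments are known functions of the temperature, but applications need the inverse functions. Earlier approaches include:

- the inverted $[2,2]$ Padé approximants of [3];
- the Taub–Mathews formula [4, 5];
- the fits of Service [6] and of Ryu et al. [7];
- the two-point approximants of Mengual et al. [8];
- algebraic bounds for the underlying ratios of Bessel functions [9].

Each of these formulae has a fixed accuracy, and those of [3] also have a limited range. There the MJ temperature becomes negative as the average value tends to 1, and the relativistic MB temperature has a spurious pole near the average value 2.16. We know of no earlier exact inversion, and of no result on the best attainable accuracy.

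Section 2 inverts the average value of the relativistic MB distribution (Theorem 1). Section 3 gives the two exact MJ inversions (Theorem 2), rational bounds with explicit errors (Theorem 3) and the exact order of the best rational formula (Theorem 4). Section 4 contains two applications.

Temperatures are in units of $mc^2/k_B$, and $z$ is the inverse temperature. The Lorentz factor $\gamma$ has average value $\mu$ and variance $\sigma^2=-d\mu/dz$, and $\varepsilon=\mu-1$. The open upper half-plane is $\mathbb H$, and $C$ denotes positive absolute constants. Standard properties of Bessel functions are taken from [10].

We use the following form of the Stieltjes representation [11]. Let $F$ be bounded and analytic in $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$, with $F(+\infty)=0$ and $\operatorname{Im}F\le0$ in $\mathbb H$. Then $F$ is a *Stieltjes function*:

$$F(x)=\int_0^\infty\frac{g(s)\,ds}{x+s},\qquad g(s)=-\frac1\pi\operatorname{Im}F(-s+i0)\ge0. \tag{1}$$

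## 2 The relativistic MB distribution

The probability density function (PDF) is

$$f_r(\gamma;T)=\frac{\sqrt{\gamma^2-1}\,e^{-z\gamma}}{\gamma^4Z(z)},\qquad Z(z)=\int_1^\infty\frac{\sqrt{\gamma^2-1}}{\gamma^4}e^{-z\gamma}\,d\gamma,\qquad z=\frac1T .$$

We have $\mu=-Z'/Z$, $Z(0)=1/3$ and $Z'(0)=-\pi/4$. Thus $\mu$ increases from 1 to $3\pi/4$ as $T$ runs over $(0,\infty)$.

### 2.1 The constant of normalization

Rotating the path of integration about $\gamma=1$ continues $Z$ to $|\arg z|<3\pi/2$. Both $Z$ and $Z'$ are continuous on the closure of $\mathbb H$, where Watson's lemma gives, as $z\to\infty$,

$$e^zZ(z)=\sqrt{\pi/2}\,z^{-3/2}\bigl(1+O(z^{-1})\bigr),\qquad \varepsilon(z)=\frac3{2z}+O(z^{-2}). \tag{2}$$

We need the values on the negative axis. The fourth derivative is

$$Z''''=\frac{K_1(z)}z=\frac1{z^2}+\frac{I_1(z)}z\ln z+\text{(an even entire function)}.$$

Moreover $Z'''=-1/z+\pi/2+o(1)$ as $z\to0^+$, because $\int_1^\infty(\sqrt{\gamma^2-1}/\gamma-1)\,d\gamma=1-\pi/2$. Four integrations give

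$$Z(z)=S(z)\ln z-\frac{\pi z}4+\frac{\pi z^3}{12}+\text{(an even entire function)},$$

where $S''''=I_1(z)/z$ and

$$S(z)=\sum_{k\ge1}s_kz^{2k},\qquad s_1=-\frac12,\qquad s_{k+1}=\frac{(2k-3)\,s_k}{4k(k+1)(2k+1)}. \tag{3}$$

In particular $s_k>0$ for $k\ge2$. For $y>0$ it follows that

$$V(y):=Z(-y+i0)=Z(y)+\pi P(y)+i\pi S(y),\qquad P(y)=\frac y2-\frac{y^3}6. \tag{4}$$

**Lemma 1.** The function $D=(Z+\pi P)'S-(Z+\pi P)S'$ is positive for $y>0$.

*Proof.* By (3),

$$P'S-PS'=\frac{y^2}4+\sum_{k\ge1}(2k-3)s_k\Bigl(\frac16-\frac1{8k(k+1)}\Bigr)y^{2k+2}, \tag{5}$$

and every term is positive. It remains to control $Z'S-ZS'$.

For $y\le2$ we have $S''''\le\frac12e^{y^2/8}<1$. Hence $S'\le-y+y^3/6<0$ and $S<0$, so $Z'S-ZS'>0$.

For $y\ge2$ we use $0<Z\le e^{-y}/3$ and $0<-Z'\le\pi e^{-y}/4$. The term $k=1$ of $S$ contributes positively to $Z'S-ZS'$. A term with $k\ge2$ contributes at least

$$-s_ky^{2k-1}e^{-y}\Bigl(\frac{\pi y}4+\frac{2k}3\Bigr)\ge-(2k-3)s_ky^{2k-1}.$$

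The $k$-th term of (5), multiplied by $\pi$, is at least $\frac{7\pi}{48}y^3(2k-3)s_ky^{2k-1}$, which outweighs it. ∎

### 2.2 The average value and its inverse

**Theorem 1.** The function $u=D/|V|^2$ is positive, has integral $3/2$, and

$$\mu(T)=1+\int_0^\infty\frac{T\,u(y)}{1+Ty}\,dy. \tag{6}$$

Conversely, for every $1<\mu<3\pi/4$,

$$\boxed{\ \frac1T=\frac3{2(\mu-1)}-\frac1\pi\int_0^\infty\arg\Bigl(\mu-\frac{V'(y)}{V(y)}\Bigr)dy\ } \tag{7}$$

with the argument taken in $(0,\pi)$.

*Proof.* By Lemma 1, $V$ never vanishes. Its continuous argument $\varphi$, with $\varphi(0)=0$, satisfies $\varphi'=-\pi u<0$. Since $S(y)/y^2$ increases from $-1/2$ to $\infty$, the function $\operatorname{Im}V$ has exactly one positive zero. Therefore $-2\pi<\varphi<0$.

Follow the argument of $e^zZ(z)$ around a half-disc of large radius $r$ in $\mathbb H$. It changes by 0 on the positive axis, by $-3\pi/2+o(1)$ on the arc, and by $-\varphi(r)$ on the negative axis. The total is less than $2\pi$. Hence $Z$ has no zero in $\mathbb H$, and $\varphi(\infty)=-3\pi/2$.

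Thus $\varepsilon(z)$ is bounded and analytic in $\mathbb H$. Its imaginary part is 0 on the positive axis and $\operatorname{Im}(V'/V)=-\pi u$ on the negative axis, so it is negative in $\mathbb H$. Now (1) gives (6).

Next fix $z_0>0$ and put $\Psi(z)=1-\varepsilon(z)/\varepsilon(z_0)$. Then $\operatorname{Im}\Psi>0$ in $\mathbb H$ and on the negative axis. Also $\arg\Psi=\pi$ on $(0,z_0)$ and $\arg\Psi=0$ on $(z_0,\infty)$. By (2),

$$\ln\Psi=-\frac3{2\varepsilon(z_0)z}+O(z^{-2}).$$

Integrate $\ln\Psi$ around the half-disc; the logarithmic singularity at $z_0$ is integrable. Taking imaginary parts and letting $r\to\infty$ gives

$$\pi z_0+\int_0^\infty\arg\Psi(-y+i0)\,dy=\frac{3\pi}{2\varepsilon(z_0)},$$

which is (7). ∎

Equation (6) says that $\gamma-1$ is a generalized gamma convolution, and the test on the negative axis is the usual one for that class [12]. Extracting a root from boundary arguments, here and in Theorem 2, follows the idea of Burniston and Siewert [13].

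Since $u(y)\sim3y$ at 0, equation (6) gives $T\sim3\Delta^{-1}\ln(1/\Delta)$ as $\Delta=3\pi/4-\mu\to0$. Because of the logarithm, no algebraic function of $\mu$ has a maximum relative error below 1 on the whole range. The MJ distribution behaves differently.

## 3 The Maxwell–Jüttner distribution

With $\Theta=1/z$, the PDF, the average value and the variance are

$$f_{MJ}(\gamma;\Theta)=\frac{\gamma\sqrt{\gamma^2-1}\,e^{-\gamma/\Theta}}{\Theta K_2(1/\Theta)},\qquad \mu=3\Theta+\frac{K_1(z)}{K_2(z)},\qquad \sigma^2=3\Theta^2+3\mu\Theta+1-\mu^2. \tag{8}$$

### 3.1 The temperature from the average value and from the variance

For $y>0$ define

$$p(y)=\frac2{\pi y\,[J_2(y)^2+Y_2(y)^2]},\qquad q(y)=\frac3{2y}+\frac{p'(y)}{2p(y)}.$$

Nicholson's formula shows that $y(J_2^2+Y_2^2)$ has a negative derivative and tends to $2/\pi$ [10, §13.74]. Hence $0<p<1$, $p'>0$ and $q>0$.

**Theorem 2.** There are Stieltjes functions $F_1$ and $F_2$, both decreasing from $1/3$ to 0, such that

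$$\frac\Theta\varepsilon=\frac13+F_1(\varepsilon^2),\qquad\frac{\Theta^2}{\sigma^2}=\frac13+F_2(\sigma^2). \tag{9}$$

For every $\mu>1$ and every $\sigma>0$, respectively,

$$\boxed{\ \Theta=\frac{\mu-1}3\exp\Bigl\{\frac1\pi\int_0^\infty\arg\Bigl[(\mu-1)^2+\bigl(q+i(1-p)\bigr)^2\Bigr]\frac{dy}y\Bigr\}\ } \tag{10}$$

$$\boxed{\ \Theta=\frac\sigma{\sqrt3}\exp\Bigl\{\frac1\pi\int_0^\infty\arg\bigl[\sigma^2-q'+ip'\bigr]\frac{dy}y\Bigr\}\ } \tag{11}$$

with the arguments taken in $(0,\pi)$.

The first step of the proof uses the boundary values behind the Grosswald–Ismail representation of $K_{\nu-1}/K_\nu$ [14]. The second is a case of the inversion principle of Ando and Uchiyama for operator monotone functions [15].

*Proof. The direct functions.* Regard $a=\varepsilon/\Theta$ and the specific heat $c_V=\sigma^2/\Theta^2$ as functions of $t=\Theta^2$. The function $K_2$ has no zeros with $\operatorname{Re}z\ge0$ [10, §15.7]. Hence $a$ and $c_V$ are analytic in $\mathbb H$ and continuous on its closure, with limits $3/2$ at $t=0$ and 3 at $t=\infty$.

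The point $t=-y^{-2}+i0$ corresponds to $z=-iy$, where $K_1/K_2=-iH_1^{(1)}(y)/H_2^{(1)}(y)$. The identities $J_2Y_1-J_1Y_2=2/(\pi y)$ and $H_1=H_2'+2H_2/y$ give $\mu=p+iq$ there. Consequently

$$a=yq+iy(1-p),\qquad c_V=-y^2q'+iy^2p'. \tag{12}$$

By the maximum principle, $a$ lies in the open first quadrant and $\operatorname{Im}c_V>0$ for $t\in\mathbb H$.

*The inverse functions.* Let $b$ be $a^2$ or $c_V$, so that $X(t)=t\,b(t)$ is $\varepsilon^2$ or $\sigma^2$. In both cases $\operatorname{Im}b>0$ in $\mathbb H$ and on the negative axis. Hence $\operatorname{Im}X\le0$ on the whole real axis. On the positive axis $b'\ge0$, so $X'>0$.

Fix $x\in\mathbb H$. Around a large half-disc, the argument of $X-x$ increases by $\pi+o(1)$ on the diameter and by $\pi+o(1)$ on the arc. So $X(t)=x$ has exactly one root $t(x)\in\mathbb H$, and it is simple. By uniqueness, $t(x)$ is the analytic continuation of the real inverse of $X$.

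The functions $a$ and $c_V$ do not vanish on the closed half-plane, including $\infty$. Therefore $1/a(t(x))-1/3$ in the first case, and $1/c_V(t(x))-1/3$ in the second, satisfy the hypotheses of (1) after reflection. This proves (9).

*The integrals.* Let $x=X(t_0)$ with $t_0>0$, and put $\Phi(t)=(X(t)-x)/(t-t_0)$. In $\mathbb H$ and on the negative axis we have $0<\arg X<2\pi$, so $\Phi$ has no zeros and we may take $0<\arg(X-x)<2\pi$. The branch of $\ln\Phi$ that is real on the positive axis then has imaginary part $\arg(x-X)\in(0,\pi)$ on the negative axis.

Integrate $t^{-1}\ln\Phi$ around a half-annulus, take imaginary parts, and let the radii tend to 0 and $\infty$:

$$\ln\frac{\Phi(\infty)}{\Phi(0)}=\frac1\pi\int_0^\infty\arg\bigl[x-X(-s+i0)\bigr]\frac{ds}s .$$

Here $\Phi(0)=x/t_0$, and $\Phi(\infty)$ is 9 or 3. Substituting $s=y^{-2}$ and using (12) gives (10) and (11). ∎

### 3.2 Padé approximants with guaranteed error

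We recall a result that goes back to Gonchar; see [16, Theorem 2.1 and its proof]. Let $F\ne0$ have the form (1). Take nodes $x_1,\dots,x_{2n}>0$, with repetitions allowed, and put $\omega(x)=\prod(x-x_j)$. There is a unique rational function $R$ of type $[n-1,n]$ that interpolates $F$ at the nodes. Its poles are simple and negative, its residues are positive, and for $x>0$

$$F(x)-R(x)=\omega(x)\min_{\deg Q\le n}\int_0^\infty\frac{Q(-s)^2}{Q(x)^2}\,\frac{g(s)\,ds}{\omega(-s)(x+s)}, \tag{13}$$

where $Q$ runs over real polynomials. Put

$$\Pi(w)=\prod_j(w+\sqrt{x_j}),\qquad B(x)=\prod_j\frac{\sqrt x-\sqrt{x_j}}{\sqrt x+\sqrt{x_j}}.$$

Then $|\Pi(i\sqrt s)|^2=\omega(-s)$ and $\omega(x)=B(x)\Pi(\sqrt x)^2$. As in [16], the choice $Q(w^2)=\Pi(w)+\Pi(-w)$ gives

$$|F-R|\le\frac{4|B|}{(1+B)^2}\,F. \tag{14}$$

By Theorems 1 and 2 this estimate applies to $F_1$, to $F_2$ and to the function $\varepsilon(z)$ of Section 2. We state the outcome for $F_1$.

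**Theorem 3.** Choose any $\varepsilon_1,\dots,\varepsilon_n>0$, and let $R$ interpolate $F_1$ at the nodes $\varepsilon_j^2$, each taken twice. Put $B=\prod_j\bigl(\frac{\varepsilon-\varepsilon_j}{\varepsilon+\varepsilon_j}\bigr)^2$. For all $\varepsilon>0$,

$$\Theta_n:=\varepsilon\Bigl[\frac13+R(\varepsilon^2)\Bigr]\le\Theta\le\varepsilon\Bigl[\frac13+\Bigl(\frac{1+B}{1-B}\Bigr)^2R(\varepsilon^2)\Bigr],\qquad 1-\frac{\Theta_n}\Theta\le2B. \tag{15}$$

Let $\delta=2e^{-\pi\sqrt{n/2}}$. For the nodes $\varepsilon_j=\delta^{-1}\operatorname{dn}\bigl((2j-1)\mathrm K/2n\bigr)$, with elliptic modulus $\sqrt{1-\delta^4}$, the relative error is at most $12\,e^{-\pi\sqrt{n/2}}$ at all temperatures.

*Proof.* Here $\omega\ge0$, so $R\le F_1$. Then (15) follows from (14) and $F_1\le\frac12(\frac13+F_1)$.

The stated nodes are Zolotarev's nodes for $[\delta,1/\delta]$. On that interval $B\le4\exp(-\pi^2n/\ln(4/\delta^2))=2\delta$ by [17, Corollary 3.2], so the error is at most $4\delta$.

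For $\varepsilon>1/\delta$, the inequality $3\Theta<\mu$ bounds the error by $3F_1<1/\varepsilon<\delta$.

Finally, inserting $\sigma^2>3\Theta^2/2$ and $\Theta<2\varepsilon/3$ in (8) gives $1/3-F_1(\varepsilon^2)<5\varepsilon/9$. Since $F_1$ and $R$ decrease, the error for $\varepsilon<\delta$ exceeds the error at $\delta$ by at most $5\delta/3$. It is therefore below $6\delta$. ∎

When all the nodes coincide, (15) shows that ordinary Padé approximants about one temperature converge at every temperature, provided they are formed in the variables (9).

### 3.3 The best rational formula

Define

$$E_n=\inf_R\ \sup_{\mu>1}\Bigl|\frac{R(\mu)}{\Theta(\mu)}-1\Bigr|,$$

where $R$ runs over all real rational functions with numerator and denominator of degree at most $n$.

**Theorem 4.** For all $n\ge1$,

$$\boxed{\ C^{-1}n^2e^{-4\pi\sqrt n}\le E_n\le C\,n^2e^{-4\pi\sqrt n}\ } \tag{16}$$

The least degree that achieves relative error $e^{-L}$ at all temperatures is

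$$N(L)=\frac{L^2}{16\pi^2}+\frac{L\ln L}{2\pi^2}+O(L),\qquad L\to\infty. \tag{17}$$

Root-exponential rates are classical for power-type branch points, including those of Markov functions [18, 19]. The averaging in our lower bound is Newman's device, and nodes with a linearly tapered density are used in [20]. Here the function is implicit and has two different singularities. The ultrarelativistic end produces $e^{-4\pi\sqrt n}$, and an exponentially small jump at the nonrelativistic end produces the factor $n^2$.

It suffices to prove (17). Indeed, (17) says $4\pi\sqrt{N(L)}=L+4\ln L+O(1)$. Applying it at $L=4\pi\sqrt n-2\ln n\pm C$ gives (16).

#### The two singularities

Write $x=\varepsilon$ and $\psi(x)=\Theta/\varepsilon$, so that $1/3<\psi<2/3$.

**Lemma 2.** We have $\psi=A-F$, where $A$ is analytic near $[0,\infty]$ in the Riemann sphere, and $F$ has the form (1) with

$$C^{-1}e^{-4/s}\le g(s)\le Ce^{-2/s}\quad(s\le1),\qquad C^{-1}s^{-4}\le g(s)\le Cs^{-4}\quad(s\ge1). \tag{18}$$

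*Proof.* Let $\alpha=3/2$ at the end $\Theta\to0$ and $\alpha=3$ at the end $\Theta\to\infty$. The expansions of $K_1$ and $K_2$ give

$$\varepsilon=\alpha\Theta\,(1+o(1)),\qquad d\varepsilon/d\Theta=\alpha+o(1),$$

uniformly for $|\arg\Theta|\le5\pi/4$. Let $|\arg x|\le9\pi/8$, with $|x|$ sufficiently small or large. By Rouché's theorem, $\varepsilon(\Theta)=x$ has exactly one root in the disc $|\Theta-x/\alpha|<|x|/(4\alpha)$. This continues $\psi$ as a bounded analytic function across both ends of the negative axis.

From $K_\nu(ye^{-i\pi})=(-1)^\nu K_\nu(y)+i\pi I_\nu(y)$ and $I_1K_2+I_2K_1=1/y$ we get

$$\operatorname{Im}\varepsilon(e^{i\pi}/y)=\lambda(y):=\frac\pi{y\,[K_2(y)^2+\pi^2I_2(y)^2]}.$$

Here $\lambda\sim2e^{-2y}$ as $y\to\infty$ and $\lambda\sim\pi y^3/4$ as $y\to0$.

For $x=se^{i\pi}$ write the root as $-\tau+i\theta$, where $\tau\sim s/\alpha$. Integrating $d\varepsilon/d\Theta$ along the vertical segment gives $-s-\varepsilon(\tau e^{i\pi})=i\theta(\alpha+o(1))$. Taking imaginary parts,

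$$\operatorname{Im}\psi(-s+i0)=-\frac\theta s=\frac{\lambda(1/\tau)}{\alpha s}(1+o(1)).$$

This equals $e^{-(3+o(1))/s}$ as $s\to0$, and it is asymptotic to $9\pi/(4s^4)$ as $s\to\infty$.

Take $g=\pi^{-1}\operatorname{Im}\psi(-s+i0)$ near the two ends and $g=1$ in between. Then (18) holds. Cauchy's formula on a small slit disc shows that $\psi+F$ is analytic at 0. The same formula for $\psi-1/3$ on the slit exterior of a large disc shows that it is analytic at $\infty$. ∎

By Bernstein's theorem, a polynomial of degree $O(L)$ in $(x-1)/(x+1)$ approximates $A$ within $e^{-L}$ on $[0,\infty]$. Passing between $\Theta$ and $\psi$ changes the degree by at most one. A constant factor in the error changes the right side of (17) by $O(L)$. It therefore suffices to prove (17) for the uniform approximation of $F$ on $(0,\infty)$.

We use the variables $\xi=\ln x$ and $\eta=\ln s$. Then $-\ln|B(x)|=\sum_jG(\xi-\ln x_j)$, where

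$$G(v)=-\ln\tanh\frac{|v|}4=2\sum_{l\ge0}\frac{e^{-(2l+1)|v|/2}}{2l+1},\qquad\int_{-\infty}^\infty G(v)\,dv=\pi^2. \tag{19}$$

#### The lower bound

Suppose a rational function of degree $n$ is within $e^{-L}$ of $F$. Let $F_L$ have the density $g_L=g+e^{-L}s\,\mathbf 1_{s\le1}$, so that $|F_L-F|\le e^{-L}$. Subtracting from the rational function its value at infinity gives a function of type $[n-1,n]$ within $3e^{-L}$ of $F_L$.

Let $R$ be the best approximant of that type to $F_L$ on $[1/L,e^{L/4}]$. It is nonzero because $F_L>0$. If its defect is $d$, Chebyshev's alternation theorem gives at least $2n-d$ interpolation points. So $R$ is an interpolant as in (13), with $2(n-d)$ nodes.

Fix $x$ in this interval and let $Q$ attain the minimum in (13). The function $h(w)=Q(w^2)^2/\Pi(w)^2$ is bounded and analytic for $\operatorname{Re}w\ge0$. With the probability density $\kappa(v)=1/(2\pi\cosh(v/2))$, equation (13) reads

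$$|F_L(x)-R(x)|=\pi|B(x)|\int_{-\infty}^\infty\frac{|h(ie^{\eta/2})|}{h(\sqrt x)}\,e^{(\eta-\xi)/2}g_L(e^\eta)\,\kappa(\xi-\eta)\,d\eta .$$

The measure $\kappa(\xi-\eta)\,d\eta$ is the harmonic measure of the right half-plane at $\sqrt x$, with conjugate points identified. Since $\ln|h|$ is subharmonic, its average is at least $\ln h(\sqrt x)$. The average of $\eta-\xi$ is zero. Jensen's inequality therefore gives

$$-L\ge\ln|B(e^\xi)|-\int_{-\infty}^\infty\kappa(\xi-\eta)\chi(\eta)\,d\eta-C. \tag{20}$$

Here we used $\ln g_L(e^\eta)\ge-\chi(\eta)-C$, which holds by (18) with

$$\chi(\eta)=\begin{cases}4\eta,&\eta\ge0,\\ 4e^{-\eta},&-\ln L\le\eta<0,\\ L-\eta,&\eta<-\ln L.\end{cases}$$

Integrate (20) over $-\ln L\le\xi\le L/4$. The three pieces of $\chi$ contribute as follows.

- The first has $\kappa$-average at most $4\max(\xi,0)+C$, and contributes at most $L^2/8+O(L)$.
- The second has total integral at most $4L$, and contributes at most that amount.
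- The third has $\kappa$-average at most $CLe^{-(\xi+\ln L)/2}$, and contributes $O(L)$.

By (19), the integral of $-\ln|B|$ is at most $2\pi^2n$. Hence

$$L\Bigl(\frac L4+\ln L\Bigr)\le2\pi^2n+\frac{L^2}8+O(L),$$

which is the lower bound in (17).

#### The upper bound

Let $k$ be the odd integer with $L\le k<L+2$, and put

$$W(x)=\frac{x^k}{(x+1/k)^{k+3}},\qquad\tilde g(s)=-\frac{g(s)}{W(-s)}=g(s)\frac{(s-1/k)^{k+3}}{s^k}\ge0 .$$

Since $\tilde g\le g\,e^{1/s}(1+s)^3$, (18) gives $\tilde g(s)\le C/s$. It also shows that the Stieltjes function $\tilde F$ with density $\tilde g$ is bounded by $C$. Moreover

$$F(x)+W(x)\tilde F(x)=\int_0^\infty\Bigl(1-\frac{W(x)}{W(-s)}\Bigr)\frac{g(s)\,ds}{x+s}$$

is rational of degree at most $k+3$, because the factor $x+s$ cancels. It remains to find an interpolant $R$ of $\tilde F$ with $W|\tilde F-R|\le Ce^{-L}$.

*The nodes.* Start at $\xi_0=-\ln(2k)$. Choose $\xi_0<\xi_1<\dots<\xi_M$ so that each cell $[\xi_i,\xi_{i+1}]$ has unit mass for the density $1+(L-4\xi)_+/\pi^2$, stopping at the first $\xi_M\ge L/4$. The cell lengths $\ell_i$ are at most 1. The density has Lipschitz constant $4/\pi^2<1$, so $1/\ell_i\ge(L-4\eta)_+/\pi^2$ throughout the $i$-th cell.

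The nodes are the points $e^{\xi_i}$, together with $O(L)$ further copies of $e^{\xi_0}$, chosen below, making an even total. Their number is

$$2n=\frac{(L-4\xi_0)^2}{8\pi^2}+O(L)=\frac{L^2}{8\pi^2}+\frac{L\ln L}{\pi^2}+O(L). \tag{21}$$

Let $\xi\in[\xi_0,\xi_M]$ not be a node. On a cell not containing $\xi$, the function $\eta\mapsto G(\xi-\eta)$ is convex, so the mean of its endpoint values is at least its average. On the cell containing $\xi$, both endpoint values are at least $\ln(4/\ell_i)$, and the average is at most $\ln(1/\ell_i)+C$. Therefore

$$\sum_{i=0}^MG(\xi-\xi_i)\ge\frac1{\pi^2}\int_{\xi_0}^\infty G(\xi-\eta)(L-4\eta)_+\,d\eta-C .$$

By (19), $G(v+v')\le e^{-v'/2}G(v)$ for $v,v'>0$. So the corresponding integral over $\eta<\xi_0$ is at most $CL\,G(\xi-\xi_0)$, and we add enough copies of $e^{\xi_0}$ to supply it. As $G$ is even with integral $\pi^2$, we obtain $-\ln|B|\ge L-4\xi-C$, that is,

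$$|B(x)|\le Ce^{-L}x^4\qquad(e^{\xi_0}\le x\le e^{\xi_M}). \tag{22}$$

*The error.* For $x\le1/(2k)$ we have $B\ge0$, so (14) gives $|\tilde F-R|\le C$. There $W\le k^33^{-k}\le Ce^{-L}$, as required.

For $x>1/(2k)$ let $x_*$ be the largest node not exceeding $x$. In (13) take

$$Q(w^2)=\Pi_*(w)+\Pi_*(-w),\qquad\Pi_*(w)=\frac{w\,\Pi(w)}{w+\sqrt{x_*}}.$$

Then $Q(-s)^2\le4\omega(-s)\,s/(s+x_*)$.

If no node exceeds $x$, the ratio $\Pi_*(-\sqrt x)/\Pi_*(\sqrt x)$ is nonnegative. Otherwise the factor belonging to the next node bounds its modulus by $\tanh\frac14<\frac12$. In both cases $Q(x)\ge\Pi(\sqrt x)/4$. Using $\tilde g\le C/s$ and $W\le x^{-3}$, we find

$$W|\tilde F-R|\le\frac{C|B(x)|}{x^3}\int_0^\infty\frac{ds}{(s+x_*)^2}\le\frac{C|B(x)|}{x_*^4}.$$

For $x<e^{\xi_M}$ we have $x_*\ge x/e$, and (22) applies. For $x\ge e^{\xi_M}$ we have $x_*\ge e^{L/4}$ and $|B|\le1$. The error is at most $Ce^{-L}$ in both cases. With (21), this completes the proof of Theorem 4. ∎

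## 4 The astrophysical applications

### 4.1 The equation of state

Simulations of jets and shocks need the pressure of a Synge gas as a function of the rest-mass density $\rho$ and the total energy density $\mathcal E$ [5, 7]. This pressure is $\rho c^2\Theta(\mu)$ with $\mu=\mathcal E/(\rho c^2)$. Equation (10) gives it exactly, and (15) encloses it between rational expressions of any prescribed accuracy.

The Taub–Mathews formula $\Theta\approx(\mu^2-1)/(3\mu)$ is a rational closure of degree 2. Theorem 4 gives, up to a constant factor, the best accuracy available to such closures at every degree.

### 4.2 The temperature of a sample

Both distributions are exponential families in $\gamma$. The maximum likelihood temperature is therefore (7) or (10) evaluated at the sample mean $\bar x$. For the relativistic MB distribution it is finite exactly when $\bar x<3\pi/4$.

For $\mathcal N$ independent MJ particles, let $\hat\Theta$ be this estimate. Consider the event $\hat\Theta\ge r\Theta$ when $r>1$, or $\hat\Theta\le r\Theta$ when $r<1$. Chernoff's inequality and $c_V>3/2$ bound its probability by

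$$\exp\Bigl[-\mathcal N\int_\Theta^{r\Theta}\Bigl(\frac1\Theta-\frac1\vartheta\Bigr)c_V(\vartheta)\,d\vartheta\Bigr]\le\exp\Bigl[-\frac{3\mathcal N}2(r-1-\ln r)\Bigr].$$

Together with Theorem 3, this controls both the sampling error and the inversion error without prior knowledge of the temperature range.

## 5 Conclusions

For the relativistic MB distribution, the average kinetic energy is a Stieltjes function of the inverse temperature. Equation (7) inverts it on the whole admissible range $1<\mu<3\pi/4$.

For the MJ distribution, equations (10) and (11) give the temperature from the average value and from the variance. All three approximate inversions of [3] are thus replaced by exact ones. The Stieltjes form (9) yields two-sided rational bounds with explicit errors.

The best rational formula of degree $n$ for the MJ temperature in terms of the average value has relative error of exact order $n^2e^{-4\pi\sqrt n}$. We have not evaluated the constant in (16) or tabulated the coefficients of the optimal formulae.
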